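\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{First-order rigidity of periodic body-and-bar frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known combinatorial theorems on periodic body-and-bar frameworks concern motions which are themselves periodic. We remove this restriction. In every dimension $d\ge 2$, we characterize the periodic graphs whose generic periodic frameworks have no non-trivial infinitesimal motion of any kind. We also show that the Maxwell--Laman condition of Borcea, Streinu and Tanigawa on the quotient graph already guarantees one framework with this property, and we characterize generic ultrarigidity and generic rigidity with a variable lattice.
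\end{abstract}

\section{Introduction}

This paper is about infinite structures of rigid bodies and bars in $\R^d$ which are invariant under a lattice of translations. We determine, from the periodic graph alone, whether a generic structure of this kind is infinitesimally rigid. The framework is periodic, but nothing is assumed about its motions.

\head{Crystalline materials.}
A crystal need not deform with the periods it has at rest. A displacive transition may enlarge the unit cell, a wave may be incommensurate with the lattice, and a surface mode grows or decays exponentially from cell to cell \cite{KP}. This leads to three increasingly strong notions of infinitesimal rigidity. \emph{Periodic rigidity} \cite{BS} excludes the non-trivial motions which keep the given periodicity group, while the lattice is allowed to vary. \emph{Ultrarigidity} \cite{BS2,MT} excludes those which keep a subgroup of finite index. \emph{First-order rigidity} \cite{KP} excludes all of them.

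\head{Maxwell--Laman conditions.}
Put $D=\binom{d+1}{2}$. Borcea, Streinu and Tanigawa \cite{BST} found a sparsity condition which decides whether a graph with $n$ vertices and $D(n-1)+d^2$ edges is the quotient $G/\Gamma$ of some periodically rigid body-and-bar framework. Their theorem concerns the weakest of the three notions, and it leaves free the lifting of the edges to the periodic graph $(G,\Gamma)$. For a prescribed lifting they gave a necessary count and asked whether it is sufficient.

\head{Generic structures.}
Periodic rigidity is a rank condition on one matrix. First-order rigidity is a rank condition on a family of matrices, indexed by the characters $\chi:\Gamma\to\C^*$. The characters at which the rank drops usually move with the bars. A generic framework can therefore be flexible although, for each fixed $\chi\neq1$, the generic rank is full. It can even be flexible when a special framework on the same graph is rigid. So the usual method of exhibiting one rigid realization is not available, and the problem is to decide when a system of polynomial equations has a root.

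\head{Contribution and novelty.}
We prove three theorems, valid for all $d\ge2$.
\begin{itemize}
\item Every quotient graph satisfying the condition of \cite{BST} carries a first-order rigid framework (Theorem~\ref{thm:quotient}). This replaces the weakest notion by the strongest in the main theorem of \cite{BST}, under the same hypothesis.
\item For a prescribed $(G,\Gamma)$, generic periodic rigidity and generic ultrarigidity are characterized by counts (Theorem~\ref{thm:periodic}). The count proposed in \cite{BST} is not sufficient for $d=3$, and we give its correct form.
\item For a prescribed $(G,\Gamma)$, with any number of edges, generic first-order rigidity is characterized combinatorially (Theorem~\ref{thm:main}). This is the main result.
\end{itemize}
It follows that generic first-order rigidity needs $D(n-1)+d^2$ edge orbits when $d\geq3$, and exactly one more in the plane (Corollary~\ref{cor:min}).

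\head{Related work.}
Finite body-and-bar frameworks were characterized by Tay \cite{Tay}. For periodic motions with a \emph{fixed} lattice, the problem for $(G,\Gamma)$ was solved by Ross \cite{Ross} for $d=3$ and by Tanigawa \cite{Tan} in all dimensions. Global rigidity under forced symmetry is treated in \cite{KKS,CKST}. Schulze and Tanigawa \cite{ST} allow non-symmetric motions of finite body-and-bar frameworks with point group $(\Z/2\Z)^l$. Malestein and Theran \cite{MT} give an algebraic test for ultrarigidity of bar-and-joint frameworks, and a combinatorial one in the plane when the number of edges is minimal. Closest to our main theorem is the work of Kastis and Power \cite{KP}, who reduce first-order rigidity of a given bar-and-joint crystal to rank conditions at all characters. We know of no earlier combinatorial characterization of first-order rigidity for generic periodic frameworks.

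Several of our tools are borrowed. Lemma~\ref{lem:reduction} is the body-and-bar form of criteria in \cite{KP,MT}. The use of Rado's theorem follows Lov\'asz \cite{Lov} and Tanigawa \cite{Tan}. Proposition~\ref{prop:exist} uses the solvability criterion for generic Laurent systems \cite{Kho} and a Puiseux series degeneration in the manner of Bernstein \cite{Ber}. Lemma~\ref{lem:stack} computes the degree of a determinant by an assignment problem, as in \cite{Mur}. The new step is to show that a root which escapes to infinity leaves behind a smaller instance of the same combinatorial obstruction.

\head{Overview.}
Section~\ref{sec:def} fixes the setting. Section~\ref{sec:quot} treats the quotient graph, and Section~\ref{sec:per} treats periodic rigidity and ultrarigidity. The main theorem is proved in Section~\ref{sec:main}, apart from one planar case which occupies Section~\ref{sec:plane}. Examples and algorithmic remarks follow.

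\section{Periodic graphs, frameworks and motions}\label{sec:def}

Throughout, $d\ge2$ and $\Gamma=\Z^d$, with standard basis $\e_1,\dots,\e_d$. The bracket $\langle\cdot,\cdot\rangle$ is the standard \emph{bilinear} form on $\C^d$.

\head{Graphs and frameworks.}
A periodic graph $(G,\Gamma)$ is given by its quotient $G/\Gamma=(V,E)$, a finite directed multi-graph with $n$ vertices and $m$ edges, and by labels $c:E\to\Gamma$. The bodies are the pairs $(v,\gamma)\in V\times\Gamma$. We write $e=ij$ for an edge with tail $i$ and head $j$. A \emph{framework} consists of a non-singular real $d\times d$ matrix $\Lambda$ and points $p_e\ne p'_e$ of $\R^d$ for $e\in E$. For every $e=ij$ and $\gamma\in\Gamma$, a bar joins the point $p_e+\Lambda\gamma$ of the body $(i,\gamma)$ to the point $p'_e+\Lambda\gamma$ of the body $(j,\gamma+c(e))$. Loops with label $0$ impose no constraint and are tolerated.

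Let $k\subset\C$ be the algebraic closure of the field generated by the entries of $\Lambda$. The framework is \emph{generic} if the $2dm$ coordinates of the points $p_e,p'_e$ are algebraically independent over $k$. The lattice itself is arbitrary.

\head{Motions.}
The velocity of a body is a \emph{screw}, that is, a vector field $x(y)=Ay+t$ with $A$ skew-symmetric. Screws with $A=0$ are \emph{translations}. The constraints are real and linear, so we may work with the $D$-dimensional space $W$ of complex screws $(A,t)$. Put
\[
L_e(x)=\langle p'_e-p_e,\,x(p_e)\rangle,\qquad \rho(\gamma)(A,t)=(A,\,t-A\Lambda\gamma).
\]
The maps $\rho(\gamma)$ are unipotent. If $x\neq0$, then $L_e(x)$ is a non-zero polynomial in $(p_e,p_e')$. An (infinitesimal) \emph{motion} is any map $S:V\times\Gamma\to W$ such that
\[
L_e\Big(\rho(-\gamma)\big[S(j,\gamma+c(e))-S(i,\gamma)\big]\Big)=0\qquad(e=ij\in E,\ \gamma\in\Gamma).
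\]
Constant maps are \emph{trivial} motions. The framework is \emph{first-order rigid} if every motion is trivial.

The group $\Gamma$ acts on motions by $(\gamma S)(v,\eta)=\rho(-\gamma)S(v,\eta+\gamma)$. A motion is \emph{periodic} for a subgroup $\Gamma'$ if $\gamma S-S$ is a constant translation for each $\gamma\in\Gamma'$. The framework is \emph{periodically rigid} if all $\Gamma$-periodic motions are trivial, and \emph{ultrarigid} if the same holds for every $\Gamma'$ of finite index. The $\Gamma$-periodic motions are the maps $S(v,\gamma)=\rho(\gamma)s_v+X\gamma$, where $s\in W^V$, the $d\times d$ matrix $X$ is the velocity of the lattice, and
\begin{equation}\label{eq:per}
L_e\big(\rho(c(e))s_j-s_i+Xc(e)\big)=0\qquad(e=ij\in E).
\end{equation}
This is the linear system of \cite{BST}.

\head{Modes.}
A \emph{character} is a homomorphism $\chi:\Gamma\to\C^*$. A \emph{$\chi$-mode} is a motion with $\gamma S=\chi(\gamma)S$ for all $\gamma$. Equivalently, $S(v,\gamma)=\chi(\gamma)\rho(\gamma)s_v$, where
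\begin{equation}\label{eq:mode}
L_e\big(\chi(c(e))\rho(c(e))s_j-s_i\big)=0\qquad(e=ij\in E).
\end{equation}

\begin{lemma}\label{lem:reduction}
A framework is first-order rigid if and only if it is periodically rigid and has no non-zero $\chi$-mode with $\chi\ne1$. It is ultrarigid if and only if it is periodically rigid and has no non-zero $\chi$-mode with $\chi\neq1$ of finite order.
\end{lemma}

\begin{proof}
The action of $\Gamma$ on the space $\mathcal T$ of trivial motions is unipotent, so non-zero modes with $\chi\ne1$ are non-trivial. Every $\chi$-mode is periodic for $\ker\chi$. This proves necessity.

Suppose there is a non-trivial motion. The finitely supported linear functionals on $W^{V\times\Gamma}$ form a free module of finite rank over $\C[\Gamma]$. Let $P_1\subset P_0$ be the submodule generated by the bar constraints and the submodule vanishing on $\mathcal T$. The space of motions modulo $\mathcal T$ is the dual of $P_0/P_1$. This module is non-zero and finitely generated, so it has a simple quotient, which is one-dimensional by the Nullstellensatz. Dually, there are a motion $S\notin\mathcal T$ and a character $\chi$ with
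\[
\gamma S-\chi(\gamma)S\in\mathcal T\qquad(\gamma\in\Gamma).
\]
If there is a non-trivial motion periodic for a subgroup $\Gamma'$ of finite index, we can take $\chi$ of finite order. Indeed, such motions form a finite-dimensional $\Gamma$-module, and $\Gamma'$ acts trivially on its quotient by $\mathcal T$.

If $\chi\ne1$, the module $\mathcal T+\C S$ contains a $\chi$-eigenvector, which is a mode. If $\chi=1$, let $A(\gamma)$ be the skew part of $\gamma S-S$. It is additive in $\gamma$, and $(\gamma'-1)(\gamma-1)S$ is the translation $A(\gamma)\Lambda\gamma'$. Hence $\langle A(\gamma)\Lambda\gamma',\Lambda\gamma''\rangle$ is symmetric in its first two arguments and skew in its last two. Such a form vanishes. Thus $A=0$ and $S$ is $\Gamma$-periodic.
\end{proof}

\head{Clusters.}
Let $Y\subset V$, and let $F$ be a set of edges with both ends in $Y$. The components of the graph $(Y,F)$, including isolated vertices, are its \emph{clusters}. We write $B(v)$ for the cluster of $v$. When $Y$ is not mentioned, $Y=V$. The labels of the closed walks in a cluster $B$, summed with signs, form a subgroup $\Gamma_B$ of rank $d_B$. Let $\Gamma_F=\sum_B\Gamma_B$, of rank $d_F$. The screws fixed by $\rho(\Gamma_B)$ form a space $W_B$ of dimension
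\[
\delta(B)=d+\binom{d-d_B}{2}.
\]
We also put
\[
\sigma(F)=\dim\operatorname{span}\{\gamma\gamma^{T}:\ \gamma\in\Gamma_B\text{ for some cluster }B\}\ \le\ \binom{d_F+1}{2}.
\]

Replacing the representative of each body orbit $v$ by its translate by $\gamma_v$ changes $c(e)$ to $c(e)+\gamma_i-\gamma_j$ and $s_v$ to $\chi(\gamma_v)\rho(\gamma_v)s_v$. It preserves genericity and the groups $\Gamma_B$. We may therefore \emph{normalize} $F$, that is, assume that a spanning forest of $(Y,F)$ has zero labels. Then the labels of the edges of $F$ in $B$ generate $\Gamma_B$, and unipotence of $\rho$ gives:
\begin{quote}
$(*)$\quad The equations $\chi(c(e))\rho(c(e))s_j=s_i$, $e\in F$, say that $s$ has a constant value $s_B$ on each cluster, with $s_B\in W_B$ if $\chi$ is trivial on $\Gamma_B$, and $s_B=0$ otherwise.
\end{quote}

\section{Rigidity in terms of the quotient graph $G/\Gamma$}\label{sec:quot}

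A graph on $n$ vertices is \emph{$(a,b)$-tight} if it has $an-b$ edges and any $n'\geq1$ vertices span at most $an'-b$ edges.

\begin{theorem}\label{thm:quotient}
For a multi-graph $H$ with $n$ vertices and $D(n-1)+d^2$ edges, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ contains two edge-disjoint spanning subgraphs, one $(d,d)$-tight and the other $(\binom d2,0)$-tight;
\item[(ii)] $H$ is the quotient graph of a periodically rigid framework;
\item[(iii)] $H$ is the quotient graph of a first-order rigid framework.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is the main theorem of \cite{BST}, and (iii) implies (ii). Assume (i). By the standard tree decomposition and orientation theorems \cite{Sch}, the first subgraph is a union of spanning trees $T_1,\dots,T_d$, and the second can be oriented with all in-degrees equal to $\binom d2$. Exactly $D$ edges remain. Take $\Lambda=I$ and $p_e=0$ for all $e$, and choose the other data as follows.
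\begin{itemize}
\item The edges of $T_a$ get $c(e)=0$ and $p'_e=\e_a$.
\item The $D$ remaining edges get the $D$ labels $\e_a$ and $\e_a-\e_b$ $(a<b)$, with $p'_e=c(e)$.
\item The edges of the second subgraph entering a given vertex are indexed by the pairs $a<b$. They get $c(e)=\e_a$ and $p'_e=\e_b$.
\end{itemize}
Write an arbitrary motion as $S(v,\gamma)(y)=A(v,\gamma)(y-\gamma)+t(v,\gamma)$. The tree $T_a$ makes the coordinate $t_a(v,\gamma)$ independent of $v$, so $t(v,\gamma)=t(\gamma)$. Put $\Delta_af(\gamma)=f(\gamma+\e_a)-f(\gamma)$. The second group of bars gives $\Delta_at_a=0$ and $(\Delta_a-\Delta_b)(t_a-t_b)=0$, hence $\Delta_at_b+\Delta_bt_a=0$ for all $a,b$. Then $\Delta_a\Delta_bt_l$ is symmetric in $a,b$ and skew in $b,l$, so it vanishes. Thus $t$ is affine with skew linear part, and after subtracting a trivial motion we have $t=0$. The third group now gives $\langle\e_b,A(v,\gamma+\e_a)\e_a\rangle=0$ for all $v$, $\gamma$ and $a<b$. Hence $S=0$.
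\end{proof}

These bars are in special position. We shall see in Section~\ref{sec:ex} that this cannot be avoided.

\section{Periodic rigidity and ultrarigidity in terms of $(G,\Gamma)$}\label{sec:per}

We use Rado's theorem in the following form \cite{Lov,Sch}. If one vector is chosen from each of the sets $R_e$, $e\in E$, in a vector space, then the largest possible rank of the chosen vectors is $\min_{F\subset E}\big(|E\setminus F|+\dim\operatorname{span}\bigcup_{e\in F}R_e\big)$.

\begin{lemma}\label{lem:rado}
Let $x_e:U\to W$ be linear maps defined over $k$, with $U$ finite-dimensional. For generic bars, the solutions of $L_e(x_e(u))=0$, $e\in E$, form a space of dimension
\[
\max_{F\subset E}\Big(\dim\bigcap_{e\in F}\ker x_e-|E\setminus F|\Big).
\]
\end{lemma}

\begin{proof}
As the bar varies, the forms $L_e$ span $W^*$, so the possible rows $L_e\circ x_e$ span the annihilator of $\ker x_e$. Generic bars give the largest rank, because the minors are polynomials over $k$. Now apply Rado's theorem.
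\end{proof}

\begin{theorem}\label{thm:periodic}
A generic framework on $(G,\Gamma)$ is periodically rigid if and only if
\begin{equation}\tag{P}
|E\setminus F|\ \ge\ \sum_B\delta(B)+\binom d2-\sigma(F)\qquad\text{for all }F\subset E,
\end{equation}
where $B$ runs over the clusters of $F$. It is ultrarigid if and only if, in addition,
\begin{equation}\tag{U}
|E\setminus F|\ \ge\ \sum_B\delta(B)\qquad\text{for all }F\subset E\text{ with }\Gamma_F\ne\Gamma .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rado} to \eqref{eq:per}. For normalized $F$, the vectors $\rho(c(e))s_j-s_i+Xc(e)$, $e\in F$, vanish exactly when $s$ has a constant value $(A_B,t_B)$ on each cluster and $A_B\Lambda\gamma=X\gamma$ on $\Gamma_B$. A skew matrix $A_B$ with this property exists if and only if the symmetric form $\langle X\gamma,\Lambda\gamma'\rangle+\langle X\gamma',\Lambda\gamma\rangle$ vanishes on $\Gamma_B$. The admissible screws then form a coset of $W_B$. Every symmetric form arises from some $X$, so there are $\sigma(F)$ independent conditions on $X$. The common kernel thus has dimension $\sum\delta(B)+d^2-\sigma(F)$. Periodic rigidity means that the solution space has dimension at most $D=d^2-\binom d2$, and this is (P).

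Next let $\chi$ have finite order, so that its values lie in $k$. By Lemma~\ref{lem:rado} and $(*)$, there is no non-zero $\chi$-mode if and only if, for all $F$,
\begin{equation}\label{eq:torsion}
|E\setminus F|\ \ge\sum_{B:\ \chi|\Gamma_B=1}\delta(B).
\end{equation}
If $F$ violates (U), then \eqref{eq:torsion} fails for any character $\chi\ne1$ of finite order which is trivial on $\Gamma_F$. Conversely, assume (P) and (U), and let $\chi\ne1$. If $\chi$ is trivial on $\Gamma_F$, then (U) gives \eqref{eq:torsion}. Otherwise some cluster is missing from the sum in \eqref{eq:torsion}. Since $\delta(B)\geq d$ for that cluster, and (P) gives $|E\setminus F|\ge\sum_B\delta(B)-d$, the inequality holds again. Lemma~\ref{lem:reduction} finishes the proof.
\end{proof}

\head{Remark.}
For $m=D(n-1)+d^2$, condition (P) becomes
\begin{equation}\label{eq:sparse}
|F|\le d(n_F-\omega_F)+\binom d2n_F-\sum_{B}\binom{d-d_{B}}{2}+\sigma(F),
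\end{equation}
where $F$ covers $n_F$ vertices and $B$ runs over the $\omega_F$ components of the graph formed by the edges of $F$. The count proposed in \cite[Section~6]{BST} has $\binom{d_F+1}{2}$ in place of $\sigma(F)$, and it is not sufficient.

To see this, take $d=3$ and two vertices joined by three edges labeled $0$. Attach three loops with each of the labels $\e_2,\e_1+\e_2$ to the first vertex, and three with each of $\e_3,\e_1+\e_3$ to the second. Then $m=15$. Any three of the four loop labels are independent. For a set $F$ using $l=1,2,3,4$ of them, the bound of \cite{BST} is $3l+3$ if $F$ contains a connecting edge, and at least $3l$ otherwise. With $l=0$ it is $6$. So that count holds. But the twelve loops have $\sigma(F)=5$, and \eqref{eq:sparse} allows only eleven.

\section{First-order rigidity characterization of $(G,\Gamma)$}\label{sec:main}

\head{Patterns.}
A \emph{pattern} is a pair $(Y,F)$, where $\emptyset\ne Y\subset V$ and $F$ is a set of edges with both ends in $Y$. Think of $Y$ as the orbits which move, and of $F$ as the bars whose two bodies move as one. Let $N$ be the set of edges outside $F$ with at least one end in $Y$. For $I\subset N$, let $I^\circ$ consist of the edges of $I$ with both ends in $Y$, and let $\omega(I)$ be the number of components of $(Y,F\cup I^\circ)$ incident to $I$. The pattern is \emph{slack} if
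\begin{equation}\label{eq:slack}
|I|\ \le\sum_{B\text{ incident to }I}\delta(B)\ -\ \omega(I)\ +\ d_{F\cup I^\circ}-d_F\qquad\text{for all }I\subset N,
\end{equation}
where $B$ runs over clusters of $(Y,F)$. The right side counts the screws of the clusters, less one scale factor for each component, plus one value of the character for each new independent period.

\head{Stacks.}
Let $(V,F)$ be a pattern with $\Gamma/\Gamma_F\cong\Z$. Normalize $F$, and let $\varphi:\Gamma\to\Z$ be a surjection with kernel $\Gamma_F$. An \emph{assignment} gives each edge of $N$ to its head or to its tail, so that every cluster $B$ receives exactly $\delta(B)$ edges. Both choices are available for a loop. The \emph{weight} of an assignment is the sum of $\varphi(c(e))$ over the edges given to their heads. The \emph{width} of the pattern is the largest weight minus the smallest. It does not depend on the representatives or the orientation. The pattern is a \emph{stack} if assignments exist and the width is $d$. The model is a pile of rigid layers, each joined to the next by $d$ orbits of bars.

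\begin{theorem}\label{thm:main}
A generic framework on $(G,\Gamma)$ is first-order rigid if and only if {\rm(P)} holds and every slack pattern $(Y,F)$ has $Y=V$ and either satisfies $\Gamma_F=\Gamma$ or is a stack.
\end{theorem}

In particular, the property depends neither on the lattice nor on the generic bars chosen. For the rest of this section the framework is generic.

\head{From modes to patterns.}
We need to count parameters for modes and also for their limits. A \emph{partial mode} on a non-empty set $Y\subset V$ consists of a character $\chi$, non-zero screws $s_v$ for $v\in Y$, and a screw $x_e$ with $L_e(x_e)=0$ for each edge $e=ij$ incident to $Y$. Here $x_e$ is required to be one of the two terms
\[
\chi(c(e))\rho(c(e))s_j\quad(\text{if }j\in Y),\qquad -s_i\quad(\text{if }i\in Y),
\]
or their sum. A non-zero mode is a partial mode on its support.

\begin{lemma}\label{lem:trdeg}
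Suppose $x_e\ne0$ and $L_e(x_e)=0$ for $e\in I$. Let $K$ be the field generated over $k$ by the ratios of the coordinates of each $x_e$, $e\in I$. Then $\operatorname{trdeg}_kK\ge|I|$.
\end{lemma}

\begin{proof}
The $2d$ coordinates of each bar in $I$ satisfy a non-zero polynomial equation over $K$. By genericity, $2d|I|\le\operatorname{trdeg}_kK+(2d-1)|I|$.
\end{proof}

\begin{lemma}\label{lem:slack}
For a partial mode on $Y$, let $F=\{e:x_e=0\}$. Then $(Y,F)$ is a slack pattern and $\chi$ is trivial on $\Gamma_F$.
\end{lemma}

\begin{proof}
A single term is non-zero, so the edges of $F$ have both ends in $Y$ and use both terms. Let $I\subset N$. Normalize $F\cup I^\circ$, using a spanning forest which extends one of $F$. By $(*)$, $\chi$ is trivial on $\Gamma_F$, and $s$ has a constant value $s_B\in W_B$ on each cluster.

For $e\in I^\circ$, the label $c(e)$ lies in $\Gamma_{F\cup I^\circ}$. For $e\in I\setminus I^\circ$, the screw $x_e$ is a single term, and its direction does not involve $\chi$. So the field $K$ of Lemma~\ref{lem:trdeg} lies in the field generated by two kinds of quantities. The first are the values of $\chi$ on $\Gamma_{F\cup I^\circ}$, of transcendence degree at most $d_{F\cup I^\circ}-d_F$. The second are, for each of the $\omega(I)$ components, the ratios among the coordinates of the screws $s_B$ in that component. These have transcendence degree at most $\sum\delta(B)-\omega(I)$, the sum being over the clusters incident to $I$. Lemma~\ref{lem:trdeg} gives \eqref{eq:slack}.
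\end{proof}

\head{From patterns to modes.}
The next proposition is the heart of the proof. The \emph{saturation} of a subgroup of $\Gamma$ consists of the elements having a non-zero multiple in it.

\begin{proposition}\label{prop:exist}
Let $(Y,F)$ be slack, let $\Delta$ be the saturation of $\Gamma_F$, and let $\chi_0$ be a character of $\Delta$ trivial on $\Gamma_F$. Then there is a non-zero $\chi$-mode which vanishes outside $Y$ and has $\chi|\Delta=\chi_0$.
\end{proposition}

\begin{proof}
We use induction on $|N|$. Normalize $F$, write $\Gamma=\Delta\oplus\Z^{r}$, and choose bases of the spaces $W_B$ defined over $k$. The unknowns are the coordinates $y_{B,a}$ of screws $s_B\in W_B$, and the values $z_1,\dots,z_r$ of $\chi$ on the basis of $\Z^r$. On $\Delta$ we set $\chi=\chi_0$, whose values are roots of unity. By $(*)$, it suffices to solve, with all unknowns non-zero,
\begin{equation}\label{eq:system}
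f_e:=L_e\big(\chi(c(e))\rho(c(e))s_{B(j)}-s_{B(i)}\big)=0\qquad(e=ij\in N),
\end{equation}
where the term of an end outside $Y$ is omitted. This is trivial if $N=\emptyset$.

Let $\tilde c(e)$ be the component of $c(e)$ in $\Z^r$. Let $M_e$ be the set of all monomials $z^{\tilde c(e)}y_{B(j),a}$ and $y_{B(i),a}$, again omitting an end outside $Y$. Then $f_e$ is a linear combination of the monomials in $M_e$. Its coefficients are not generic, because the same form $L_e$ acts at both ends.

\medskip\noindent\emph{Step 1: generic coefficients.}
Let $T_e$ be the vector space spanned by the differences of the exponents in $M_e$. For $I\subset N$, the space $\sum_{e\in I}T_e$ contains the differences within each cluster incident to $I$, which contribute $\sum(\delta(B)-1)$ dimensions. Modulo these, it is spanned by the incidence vectors of the edges of $I^\circ$ on the clusters, each extended by $\tilde c(e)$. The rank of these vectors is the number of clusters incident to $I$, minus $\omega(I)$, plus $d_{F\cup I^\circ}-d_F$. So $\dim\sum_{e\in I}T_e$ is the right side of \eqref{eq:slack}. By Rado's theorem there are linearly independent vectors $w_e\in T_e$, $e\in N$.

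Each $w_e$ is a combination of the exponents in $M_e$ with coefficients summing to zero. The Laurent polynomial with these coefficients vanishes at $(1,\dots,1)$ and has gradient $w_e$ there. Choose $|N|$ unknowns on which the gradients are independent. Call them \emph{free}, and set all the other unknowns equal to $1$ from now on. By the implicit function theorem, all nearby systems with monomials in the sets $M_e$ have a solution with non-zero coordinates. The coefficient vectors of systems having such a solution form a constructible set, which therefore contains a non-empty Zariski open set.

\medskip\noindent\emph{Step 2: degeneration.}
Take a line through $(f_e)$ which meets this open set. We obtain polynomials $g_e$ with monomials in $M_e$ such that the system $f_e+\tau g_e=0$ has a solution with non-zero coordinates for all but finitely many $\tau\in\C$. Hence it has a solution in non-zero Puiseux series in $\tau$. If all the free unknowns have order $0$, their constant terms solve \eqref{eq:system} and we are done. Assume that some free unknown has non-zero order.

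Let $\bar\chi(\gamma)$ be the leading coefficient of $\chi(\gamma)$. This is a character which equals $\chi_0$ on $\Delta$. Let $\bar s_B\in W_B\setminus\{0\}$ be the leading coefficient of the vector series $s_B$. For $e\in N$, let $o_e$ be the least order of a monomial of $M_e$. It is also the least order of the one or two vector terms inside $L_e$ in \eqref{eq:system}. Let $\bar x_e$ be the sum of the leading coefficients of those terms which have order $o_e$. Thus $\bar x_e$ is $\bar\chi(c(e))\rho(c(e))\bar s_{B(j)}$, or $-\bar s_{B(i)}$, or their sum. As $\tau g_e$ has order greater than $o_e$, we have $L_e(\bar x_e)=0$. For $e\in F$ we take $\bar x_e$ to be the sum of both terms, which is $0$. We have obtained a partial mode on $Y$.

\medskip\noindent\emph{Step 3: a new edge joins $F$.}
Each $\bar x_e$, $e\in N$, is a vector of Laurent polynomials over $k$ in the leading coefficients of the $|N|$ free unknowns. It is homogeneous of degree $o_e$ when each leading coefficient is given the order of its unknown as degree. These degrees are not all zero. We can therefore rescale the leading coefficients so that one of them equals $1$, without changing the direction of any $\bar x_e$. If all the $\bar x_e$, $e\in N$, were non-zero, their directions would generate a field of transcendence degree at most $|N|-1$. This contradicts Lemma~\ref{lem:trdeg}.

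Hence $F^*=\{e:\bar x_e=0\}$ strictly contains $F$. By Lemma~\ref{lem:slack}, $(Y,F^*)$ is slack and $\bar\chi$ is trivial on $\Gamma_{F^*}$. The saturation of $\Gamma_{F^*}$ contains $\Delta$. The induction hypothesis, applied to $(Y,F^*)$ and the restriction of $\bar\chi$ to this saturation, gives the required mode.
\end{proof}

\head{Layers.}
The mode just constructed may be a trivial translation. When $\Gamma/\Gamma_F\cong\Z$, we can count all the modes of the pattern and see whether there are others. For $\chi(\gamma)=z^{\varphi(\gamma)}$, let $\Psi_F(z)$ be the matrix of the system \eqref{eq:system} in the unknowns $s_B\in W_B$.

\begin{lemma}\label{lem:stack}
Assume {\rm(P)}, and let $(V,F)$ be slack with $\Gamma/\Gamma_F\cong\Z$. Then $\Psi_F(z)$ is square. It is singular for some $z\in\C^*\setminus\{1\}$ if and only if the pattern is not a stack.
\end{lemma}

\begin{proof}
If $F'\supset F$ and $\Gamma_{F'}\subset\ker\varphi$, then $\sigma(F')\le\binom d2$, and (P) gives
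\begin{equation}\label{eq:layer}
|E\setminus F'|\ge\sum_{B'\text{ cluster of }F'}\delta(B').
\end{equation}
By \eqref{eq:slack}, every $I\subset N$ has at most $\sum_{B\text{ incident to }I}\delta(B)$ edges. With \eqref{eq:layer} for $F'=F$, this shows that $|N|=\sum_B\delta(B)$. By Hall's theorem, assignments exist. We prove that the number of zeros of $\det\Psi_F$ in $\C^*$, with multiplicity, equals the width, and that $z=1$ has multiplicity exactly $d$.

Split each row into its head term and its tail term, and expand the determinant. Only assignments contribute, and each contributes a multiple of $z^{\text{weight}}$. Consider the largest weight. By duality for the transportation problem \cite{Sch}, there are numbers $h(B)$ with the following property. Give the head of $e=ij$ the value $h(B(j))+\varphi(c(e))$ and its tail the value $h(B(i))$, and call an end \emph{tight} if its value is the maximum of the two. Then the assignments of largest weight are exactly those using only tight ends. The coefficient of the corresponding power of $z$ is the determinant with rows $L_e(x^0_e)$, where $x^0_e$ keeps those of the terms $\rho(c(e))s_{B(j)}$ and $-s_{B(i)}$ which belong to tight ends. By Lemma~\ref{lem:rado}, it is non-zero provided that $s\mapsto(x^0_e)_{e\in I}$ has rank at least $|I|$ for every $I\subset N$.

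Join clusters along the edges of $I$ with two tight ends. The map splits as a direct sum over the resulting components, so we may assume that all tight ends of $I$ lie in one component $Q$. There are two cases.
\begin{itemize}
\item Some edge of $I$ has only one tight end. Then the equations $x_e^0=0$ force $s=0$ on $Q$, and the rank is $\sum_{B\in Q}\delta(B)$. This is at least $|I|$, because an assignment of largest weight gives all of $I$ to $Q$.
\item All ends are tight. Then $\varphi(c(e))=h(B(i))-h(B(j))$ on $I$, so $\Gamma_{F\cup I}\subset\ker\varphi$. The component $Q$ is a cluster $B'$ of $F\cup I$, and by $(*)$ the rank is $\sum_{B\in Q}\delta(B)-\delta(B')$. This is at least $|I|$, by \eqref{eq:layer} for $F'=F\cup I$ and the equality $|N|=\sum_B\delta(B)$.
\end{itemize}
So the largest weight occurs as an exponent in $\det\Psi_F$. Replacing $\varphi$ by $-\varphi$ shows that the smallest does too. The number of zeros in $\C^*$ is therefore the width.

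By Theorem~\ref{thm:periodic}, the kernel of $\Psi_F(1)$ consists of trivial motions with $X=0$, so it is the $d$-dimensional space of common translations. The Schur complement of a maximal non-singular minor of $\Psi_F(1)$ is a $d\times d$ matrix function vanishing at $z=1$. Hence the multiplicity of $z=1$ is at least $d$. If it were larger, the derivative of this complement would be singular. There would then be a translation $t\ne0$ and a vector $s$ with $\Psi_F(1)s+\Psi_F'(1)t=0$. This is a solution of \eqref{eq:per} with $X\gamma=\varphi(\gamma)t$. It is non-trivial, since a trivial motion has $X=A\Lambda$ with $A$ skew, and no skew matrix has rank one. This contradicts Theorem~\ref{thm:periodic}.
\end{proof}

\noindent\emph{Proof of sufficiency in Theorem~\ref{thm:main}.}
By (P), the framework is periodically rigid. Suppose it has a non-zero $\chi$-mode with $\chi\ne1$. Lemma~\ref{lem:slack} gives a slack pattern $(Y,F)$ with $\chi$ trivial on $\Gamma_F$. Then $\Gamma_F\ne\Gamma$, so $Y=V$ and the pattern is a stack. Thus $\chi=z^\varphi$ with $z\ne1$, and the mode lies in the kernel of $\Psi_F(z)$. This contradicts Lemma~\ref{lem:stack}. By Lemma~\ref{lem:reduction}, the framework is first-order rigid.\qed

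\medskip
\noindent\emph{Proof of necessity.}
Let the framework be first-order rigid. Then (P) holds by Theorem~\ref{thm:periodic}. Let $(Y,F)$ be slack. A non-zero motion vanishing on an orbit is non-trivial, so Proposition~\ref{prop:exist} shows that $Y=V$. If $\Gamma_F$ were not saturated, the same proposition with $\chi_0\ne1$ would give a non-zero mode with $\chi\ne1$. So $\Gamma/\Gamma_F$ is free. If $d_F=d$, then $\Gamma_F=\Gamma$.

Let $d_F<d$. Condition (P), and then \eqref{eq:slack} for the non-empty set $I=N$, give
\begin{equation}\label{eq:squeeze}
\sum_B\delta(B)+\sum_{l=d_F+1}^{d-1}l\ \le\ |N|\ \le\ \sum_B\delta(B)+(d-1-d_F).
\end{equation}
The sum over $l$ has $d-1-d_F$ positive terms, so none of them exceeds $1$. Hence either $d_F=d-1$, or $d=2$ and $d_F=0$. In the first case the pattern is a stack, by Lemma~\ref{lem:stack}.

In the second case, $\delta(B)=3$ for all clusters and $|N|=3n'+1$, where $n'$ is the number of clusters. Normalize $F$, so that all its labels vanish, and contract it. The result is a generic planar framework with $n'$ vertex orbits and $3n'+1$ edge orbits. It satisfies (P), since its inequality for $F'$ is the original inequality for $F\cup F'$. By Proposition~\ref{prop:plane} below, it has a non-zero mode with $\chi\ne1$. This is also a mode of the original framework, so the second case does not occur.\qed

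\section{Minimally rigid graphs in the plane}\label{sec:plane}

\begin{proposition}\label{prop:plane}
Let $d=2$ and $m=3n+1$, and assume {\rm(P)}. Then every generic framework has a non-zero $\chi$-mode with $\chi\ne1$.
\end{proposition}

The idea is to flatten the lattice. The trivial character then becomes a root of multiplicity at least four. For a genuine lattice its multiplicity is only three, so another root must split off.

\begin{proof}
Write screws as $(\alpha,t)\in\C\times\C^2$, with $A=\alpha J$ and $J$ the quarter turn. Then $\rho(\gamma)(\alpha,t)=(\alpha,t+\alpha\mu\gamma)$, where $\mu=-J\Lambda$. We now allow $\mu$ to be any complex $2\times2$ matrix, and $L=(L_e)$ to be any family of linear forms. Let $\Psi(\chi)$ be the $(3n+1)\times3n$ matrix of \eqref{eq:mode}. Let $Z$ be the constructible set of pairs $(\mu,L)$ for which $\ker\Psi(\chi)\neq0$ for some $\chi\ne1$.

It suffices to show that $Z$ is Zariski dense. Indeed, $Z$ is invariant under linear changes of the coordinate $t$, and these act transitively on the invertible $\mu$. So the fibre of $Z$ over each invertible $\mu$ is then dense. For $\mu=-J\Lambda$ this fibre is defined over $k$. In the plane the map $(p_e,p'_e)\mapsto L_e$ is dominant, so the fibre contains the forms of all generic bars.

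\medskip\noindent\emph{A flat lattice.}
Take $\mu_0=t_0u_0^T$ with $t_0=(1,0)$ and $u_0=(1,\sqrt2)$, and take $L^0$ with coordinates algebraically independent over $\Q$. Since $\mu_0\gamma\ne0$ for $\gamma\ne0$, the fixed spaces $W_B$ keep their dimensions $\delta(B)$, and $(*)$ still holds. By Rado's theorem as in Lemma~\ref{lem:rado}, and by (P), the nullity of $\Psi(1)$ is at most $\max_F(\sigma(F)-1)\le2$. So its kernel consists of the common translations.

We claim that at $(\mu_0,L^0)$ the character $1$ is isolated among the characters with $\ker\Psi(\chi)\ne0$. If not, there are uncountably many of these in every neighbourhood of $1$. Choose one, $\chi$, which has a value transcendental over $\Q(L^0)$. If $\chi$ is close enough to $1$, a non-zero kernel vector $s$ is close to a multiple of a common translation, so all $s_v\neq 0$. Let $F$ be the set of edges with $\chi(c(e))\rho(c(e))s_j=s_i$. By $(*)$, $\chi$ is trivial on $\Gamma_F$. As $\chi$ has infinite order, $d_F\le1$, and so $\sigma(F)=d_F$.

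The values of $\chi$ and the ratios of the coordinates of $s$ generate a field $K$ over $\overline{\Q}$ of transcendence degree at most $(2-d_F)+(\sum\delta(B)-1)$. Each $L^0_e$ with $e\notin F$ satisfies a non-zero linear equation over $K$. Therefore
\[
3m+1\le\operatorname{trdeg}K(L^0)\le\sum\delta(B)+1-d_F+3m-|E\setminus F|.
\]
This says that $|E\setminus F|\le\sum\delta(B)-d_F$, which contradicts (P). The claim follows.

\medskip\noindent\emph{Local reduction.}
Write $\chi(\gamma)=\exp\langle u,\gamma\rangle$, with $u\in\C^2$ small and $(\mu,L)$ near $(\mu_0,L^0)$. Eliminate all unknowns except the translation part $t$ of one screw, using a non-singular minor of size $3n-2$. This leaves a $3\times2$ matrix $\Phi(u)$, analytic in $(u,\mu,L)$, with the same nullity as $\Psi(\chi)$. Common translations always solve \eqref{eq:mode} for $\chi=1$, so $\Phi(0)=0$. Applying $\Psi(\chi)$ to a common translation gives
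\[
\Phi(u)t=\Theta(tu^T)+O(|u|^2),
\]
where $\Theta(X)$ is the class of $(L_e(Xc(e)))_{e\in E}$ in $\operatorname{coker}\Psi(1)\cong\C^3$. Thus $\ker\Theta$ consists of the matrices $X$ occurring in solutions of \eqref{eq:per}. It contains $\mu$, as one sees by taking all $s_v=(-1,0)$.

Let $\mathfrak a$ be the ideal of $2\times2$ minors of $\Phi$, and let $\mathfrak m=(u_1,u_2)$. For fixed parameters we have $\mathfrak a\subset\mathfrak m^2$ in $\C\{u\}$, and $\mathfrak m^2$ has colength $3$.

At $(\mu_0,L^0)$ we have $\Theta(t_0u_0^T)=0$. So the quadratic parts of all three minors vanish at $u_0$, and $\mathfrak a\ne\mathfrak m^2$. The colength of $\mathfrak a$ is therefore at least $4$. It is finite by the claim.

By Theorem~\ref{thm:periodic}, the system \eqref{eq:per} has rank $3n+1$ for some parameters. So on a non-empty Zariski open set of parameters, $\mu$ is invertible and $\ker\Theta=\C\mu$. There, a linear change of $t$ turns $\ker\Theta$ into the line of skew matrices. In a suitable basis of $\C^3$ we then have
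\[
\Theta(tu^T)=(u_1t_1,\ u_2t_1+u_1t_2,\ u_2t_2).
\]
The minors begin with $u_1^2$, $u_1u_2$ and $u_2^2$, so $\mathfrak a=\mathfrak m^2$ has colength $3$ at $u=0$.

\medskip\noindent\emph{Conservation of multiplicity.}
In the variables $(u,\mu,L)$, the ideal $\mathfrak a$ has codimension two at $(0,\mu_0,L^0)$, because its zero set has an isolated point in that fibre. The maximal minors of a $3\times2$ matrix, when of codimension two in a regular local ring, define a Cohen--Macaulay ring \cite[Theorem~18.18]{Eis}. A Cohen--Macaulay local ring which is finite over a regular local ring of the same dimension is flat over it \cite[Theorem~18.16]{Eis}. Hence the total colength of the zeros of $\mathfrak a$ near $u=0$ is constant for nearby parameters, and is at least $4$. For nearby parameters in the open set above, there must be a small zero $u\ne0$. So $Z$ contains a non-empty Euclidean open set, and is Zariski dense.
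\end{proof}

\section{Examples}\label{sec:ex}

\noindent{\bf The grid.}
Take one vertex with $d$ loops of label $\e_a$ for each $a$. Every $\Gamma_F$ is spanned by basis vectors, and
\[
|E\setminus F|\ \ge\ d(d-d_F)\ =\ \delta(B)+\binom d2-\binom{d_F+1}{2}.
\]
So (P) and (U) hold. For $d\ge3$, inequality \eqref{eq:squeeze} shows that in a slack pattern with $\Gamma_F\ne\Gamma$, the set $N$ consists of the $d$ loops of one label. This is a stack, so the generic grid is first-order rigid.

For $d=2$, the generic grid is ultrarigid but not first-order rigid, by Proposition~\ref{prop:plane}. Add a third loop labeled $\e_1$. The only slack pattern with $\Gamma_F\ne\Gamma$ is then the stack in which $F$ consists of the three loops labeled $\e_1$. So the generic framework becomes first-order rigid.

\begin{corollary}\label{cor:min}
The least number of edge orbits of a first-order rigid generic framework with $n$ orbits of bodies is $D(n-1)+d^2$ if $d\ge3$, and $3n+2$ if $d=2$.
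\end{corollary}

\begin{proof}
The lower bounds follow from (P) with $F=\emptyset$, and from Proposition~\ref{prop:plane}. The examples above attain them for $n=1$. Each further orbit can be attached rigidly to the first by $D$ generic bars labeled $0$.
\end{proof}

\head{A pendant orbit.}
Add to the quotient graph of the grid a vertex $v$, with one loop and $D-1$ edges to the old vertex. This graph satisfies Theorem~\ref{thm:quotient}(i), so it carries a first-order rigid framework. However, for every labeling in which the new loop has non-zero label, the pattern $(\{v\},\emptyset)$ is slack. If that label is zero, (P) fails. So no generic framework with this quotient is first-order rigid.

\section{Algorithms}

Condition (P) can be tested in polynomial time. Take $\Lambda=I$, and associate to each edge the $D$ integer rows of \eqref{eq:per} obtained by letting $L_e$ run over a basis of $W^*$. By Rado's theorem, the generic rank is the largest number of independent rows with at most one from each edge. This is a matroid intersection problem \cite{Sch}.

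By Step~1 of Proposition~\ref{prop:exist}, a given pattern is slack exactly when the spaces $T_e$ have an independent transversal, which is again matroid intersection. The group $\Gamma/\Gamma_F$ is found from a Smith normal form, and the width from two transportation problems. So Theorem~\ref{thm:main} provides a certificate of generic flexibility which can be checked in polynomial time, even with labels written in binary. Deciding generic first-order rigidity is thus in coNP.

\subsection*{Conclusions}

For periodic body-and-bar frameworks, all three notions of generic infinitesimal rigidity now have combinatorial characterizations in terms of $(G,\Gamma)$. We leave open (a) whether the conditions of Theorem~\ref{thm:main} can be tested in polynomial time, (b) which quotient graphs admit a lifting that is generically first-order rigid, and (c) the corresponding problem for body-and-hinge and molecular frameworks.

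\end{document}
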